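\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\C{\mathcal{C}}
\def\A{\mathscr{A}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}

\begin{document}
\title[Three regimes for supercritical BPREs]{The three regimes of the distribution, and harmonic moments, for a supercritical branching process in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a supercritical branching process $(Z_n)$ in an i.i.d.\ random environment, where individuals may die childless. For general offspring laws satisfying a moment condition of $Z\log^2Z$ type, we prove that $\p(Z_n=j\,|\,Z_0=k)$ is equivalent to a multiple of $\gamma^n$, $\gamma^nn^{-1/2}$ or $\gamma^nn^{-3/2}$. In the last case a periodic factor must be allowed for lattice environments. We give a criterion for each regime, and show that the exponents in the moment condition cannot be lowered. We also obtain necessary and sufficient conditions for the martingale limit $W$ to have a finite harmonic moment.
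\end{abstract}
\maketitle

\section{Introduction}

In a branching process in a random environment (BPRE), the offspring law is drawn afresh in each generation. The model goes back to Smith and Wilkinson \cite{SW} and to Athreya and Karlin \cite{AK}. A supercritical BPRE $(Z_n)$ typically dies out or grows exponentially. The probability $\p_k(Z_n=j)$ that it does neither, and goes from $k$ individuals to a fixed number $j\ge1$, governs its lower large deviations \cite{BB13,GLM17}.

For the Galton--Watson process this probability is equivalent to a geometric sequence \cite{AN}. Grama, Liu and Miqueu \cite{GLM16,GLM23} proved the same for a BPRE with $\p(Z_1=0)=0$, whose paths are non-decreasing, and posed the case $\p(Z_1=0)>0$ as an open problem. In that case Bansaye and B\"oinghoff \cite{BB14} showed that $\p_k(Z_n=j)^{1/n}$ has a limit $\gamma$, which they computed for fractional linear offspring laws. For these laws, where the quenched distribution of $Z_n$ is explicit, B\"oinghoff \cite{Bo} found equivalents in the strongly and intermediately supercritical regimes, and suggested that they might hold more generally. See also Afanasyev \cite{A23,A24} for processes conditioned on late extinction, and Hutzenthaler \cite{Hu} for diffusions. For general offspring laws with $\p(Z_1=0)>0$ we know of no earlier equivalent of $\p_k(Z_n=j)$.

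Our main result, Theorem \ref{main}, provides one. Write $m$ for the quenched mean of $Z_1$ and $p_i$ for the quenched probability of $i$ children. Suppose for simplicity that $p_0$ is bounded away from $1$ and that $\log m$ is non-lattice. If $\e[(Z_1/m)\log^2Z_1]<\infty$, then
\begin{equation}\label{intro}
\p_k(Z_n=j)\underset{n\to\infty}{\sim} q_{k,j}\,\gamma^n\,n^{-\beta}\qquad\text{with}\quad \beta\in\{0,\tfrac12,\tfrac32\}.
\end{equation}
This becomes false if $\log^2$ is replaced by any function which is $o(\log^2)$. In the fractional linear case the regime is given by the sign of $\e[m^{-1}\log m]$. We show that in general the law of $m$ does not determine it.

We also study the limit $W$ of $Z_n/\e(Z_n|\xi)$, where $\xi$ is the environment. When $p_0=0$, the criterion $\e[p_1^km^a]<1$ for $\e_kW^{-a}<\infty$ is known under boundedness assumptions \cite{HL,GLM23}. Under such assumptions Chen and Zhang \cite{CZ} recently found the exact left tail of $W$. Theorem \ref{harm} gives a necessary and sufficient condition with no moment assumption when $p_0=0$. It also extends the criterion to processes which can die out.

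The proof of \eqref{intro} runs as follows. We compose the generating functions in reverse order, and cut the environment into blocks at the times when the orbit of a point close to $1$ falls below a randomized level. This gives a renewal equation for the transition kernel of $(Z_n)$. On a logarithmic scale the orbit is a random walk with small upward pushes, and the $Z\log^2Z$ condition ensures that the pushes do not change the tail of the block length. The three regimes correspond to an excessive, a proper and a defective renewal equation. We use classical ideas from Vere-Jones' theory of non-negative matrices \cite{VJ}. The separate treatment of the two ends and the middle of a long excursion comes from the study of weakly subcritical processes \cite{GKV,ABKV}.

Section \ref{s2} contains the statements. Harmonic moments are treated in Section \ref{s3}, small value probabilities in Sections \ref{s4} and \ref{s5}, and examples in Section \ref{s6}.

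\section{Main results}\label{s2}

Let $\xi=(\xi_1,\xi_2,\dots)$ be i.i.d. Each $\xi_n$ specifies a generating function $f_n(t)=\sum_ip_i(\xi_n)t^i$ with mean $m_n\in(0,\infty)$. Given $\xi$, the individuals of generation $n-1$ reproduce independently according to $f_n$. We write $\e_\xi$ for the quenched expectation, and $\p_k$, $\e_k$ for the annealed law and expectation when $Z_0=k$. By default $Z_0=1$. We abbreviate $f_1$, $p_i(\xi_1)$, $m_1$ to $f$, $p_i$, $m$, and set
\begin{gather*}
\Pi_n=m_1\cdots m_n,\qquad S_n=\log\Pi_n,\qquad W_n=Z_n/\Pi_n,\qquad W=\lim_n W_n,\\
c_r=\e m^{-r},\qquad \zeta=\frac1{1-p_0},\qquad \tau_k=\inf\{n\ge1:Z_n=k\}.
\end{gather*}
Note that $\zeta\ge\max(1,1/m)$. Throughout the paper we assume that
\[
\mu:=\e\log m\in(0,\infty).
\]
The process survives with positive probability if $\e\log\zeta<\infty$ \cite{SW}, and $\p(W>0)>0$ if $\e[W_1\log^+Z_1]<\infty$ \cite{Ta}.

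When $\p(p_0>0)>0$, fix $z\ge1$ with $\p(p_0p_z>0)>0$, and let $\C$ be the set of positive states accessible from $z$. Every positive state leads to $z$ in one step. Hence $\C$ is an irreducible aperiodic class which does not depend on $z$, and it can be left only for $0$. It contains all positive integers if $\p(p_0p_1>0)>0$. By supermultiplicativity, as in \cite{BB14}, there is $\gamma\in(0,1]$ such that
\begin{equation}\label{gamma}
\lim_{n\to\infty}\p_k(Z_n=j)^{1/n}=\gamma\quad(k,j\in\C),\qquad \p_z(Z_n=z)\le\gamma^n .
\end{equation}
Outside $\C$ even the exponential rate can be different \cite{BB14}.

We begin with the harmonic moments of $W$.

\begin{theorem}\label{harm}
Let $a>0$.
\begin{enumerate}
\item[a)] Assume that $p_0=0$ a.s., and put $\eta_j=\e_j[(W_1/j)^{-a}]-1\in[0,\infty]$. For every $k\ge1$,
\[
\e_kW^{-a}<\infty\quad\text{if and only if}\quad \e[p_1^km^a]<1\ \text{ and }\ \sum_{j\ge k}\frac{\eta_j}{j}<\infty .
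\]
\item[b)] Assume that $\e[(m\zeta)^a(\zeta^\varepsilon+W_1\log^+Z_1)]<\infty$ for some $\varepsilon>0$. For every $k\in\C$ (every $k\ge1$ if $p_0=0$ a.s.),
\[
\e_k[W^{-a};W>0]<\infty\quad\text{if and only if}\quad \e_k[\Pi_{\tau_k}^a;\tau_k<\infty]<1 .
\]
\end{enumerate}
\end{theorem}

If $p_0=0$, the last expectation equals $\e[p_1^km^a]$. So the criterion of \cite{HL,GLM23} holds as soon as $\e[m^{a-1}Z_1\log(eZ_1)]<\infty$. In the preprint \cite{GLM16} it was stated under moment conditions on $m$ and $W_1\log Z_1$ separately. Remark \ref{counter} shows that these do not suffice.

We turn to the distribution of $Z_n$. Our hypothesis is that, for some $\theta>0$,
\begin{equation}\label{H}
\e[m^{-\theta}\log m]=0\qquad\text{and}\qquad \e\big[\zeta^\theta\,W_1\log^2(e\zeta Z_1)\big]<\infty ,\tag{H}
\end{equation}
with $0\log^20=0$. Then $c_\theta=\min_{r\ge0}c_r<1$. Define
\[
\kappa=\e_z\big[c_\theta^{-\tau_z};\tau_z<\infty\big]\in(0,\infty].
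\]
If $\log m$ is lattice with maximal span $\lambda$, let $\alpha\in[0,1)$ be such that $\log m\in\lambda(\alpha+\mathbb Z)$ a.s. Otherwise put $\alpha=0$.

\begin{theorem}\label{main}
Assume $\p(p_0>0)>0$ and \eqref{H}. The following hold for all $k,j\in\C$, where $h_k$ and $q_j$ denote constants in $(0,\infty)$.
\begin{enumerate}
\item[a)] (Strong regime.) If $\kappa>1$, then $c_\theta<\gamma<1$ and
\[\p_k(Z_n=j)\sim h_kq_j\,\gamma^n.\]
\item[b)] (Intermediate regime.) If $\kappa=1$, then $\gamma=c_\theta$ and
\[\p_k(Z_n=j)\sim h_kq_j\,\gamma^nn^{-1/2}.\]
\item[c)] (Weak regime.) If $\kappa<1$, then $\gamma=c_\theta$ and
\[\p_k(Z_n=j)\sim \psi_{k,j}(n\alpha)\,\gamma^nn^{-3/2},\]
where $\psi_{k,j}$ is positive, continuous and $1$-periodic. In particular the prefactor is constant if $\alpha=0$.
\item[d)] Let $b_n$ be $\gamma^n$, $\gamma^nn^{-1/2}$ or $\gamma^nn^{-3/2}$ respectively, and assume $\alpha=0$ in the last case. Put $q_{k,j}=\lim_n\p_k(Z_n=j)/b_n$. For every $r>\theta$,
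\[
\lim_{n\to\infty} b_n^{-1}\,\e_k[Z_n^{-r};Z_n>0]=\sum_{j\in\C}j^{-r}q_{k,j}<\infty.
\]
The series $Q_k(t)=\sum_{j\in\C}q_{k,j}t^j$ has radius of convergence $1$, and
\begin{equation}\label{func}
\gamma\,Q_k(t)=\e\big[Q_k(f(t))-Q_k(f(0))\big],\qquad t\in[0,1).
\end{equation}
\end{enumerate}
\end{theorem}

The strong regime requires much less than \eqref{H}. It includes environments with $m\ge1$ a.s., for which $\theta$ does not exist.

\begin{theorem}\label{strong}
Assume that $\p(p_0>0)>0$, and that $\e\zeta^r<\infty$ and $c_r<\gamma$ for some $r>0$. Then $\gamma<1$, and $\gamma$ solves $\e_z[\gamma^{-\tau_z};\tau_z<\infty]=1$. There are $\delta<1$ and $h_k,q_j\in(0,\infty)$, with $\sum_jj^{-r}q_j<\infty$, such that for $k\in\C$ and $\phi(j)=O(j^{-r})$,
\[
\e_k[\phi(Z_n);Z_n>0]=\gamma^n\Big(h_k\sum_{j\in\C}q_j\phi(j)+O(\delta^n)\Big).
\]
Such an $r$ exists if $m\ge1$ a.s.\ and all moments of $\zeta$ are finite.
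\end{theorem}

If $\zeta$ is bounded and $\p(m<1)>0$, then $r\mapsto c_r$ has an interior minimum $\theta$. The two theorems therefore give the following.

\begin{corollary}
Assume that $\p(p_0>0)>0$, that $p_0\le1-\varepsilon$ a.s.\ for some $\varepsilon>0$, and that $\e[W_1\log^2Z_1]<\infty$. Then one of the three equivalents of Theorem \ref{main} holds for all $k,j\in\C$.
\end{corollary}

For fractional linear laws the three regimes are $\theta>1$, $\theta=1$ and $\theta<1$ \cite{BB14,Bo}. One might hope that this classification holds in general, or that some equivalent $q\gamma^nn^{-\beta}$ holds without the moment condition in \eqref{H}. Both statements are false.

\begin{proposition}\label{ex}
Fix a law of $m$ with compact support in $(0,\infty)$ such that $\mu>0$ and $\e[m^{-1}\log m]\le0$, so that $\theta\in(0,1]$. Among the BPREs with this law of $m$, the following hold.
\begin{enumerate}
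\item[a)] The process with Poisson offspring laws is in the weak regime, even if $\theta=1$.
\item[b)] Each of the three regimes occurs for some process satisfying \eqref{H}.
\item[c)] Let $0\le\Lambda(j)=o(\log^2j)$ and $0<r<\theta$. There is a process with $\zeta$ bounded and $\e[Z_1\Lambda(Z_1)]<\infty$, and there is a process with $\e[\zeta^rW_1\log^2(e\zeta Z_1)]<\infty$, for both of which
\[
\liminf_{n\to\infty}\frac{\log\big(c_\theta^{-n}\p(Z_n=1)\big)}{\log n}\le-\frac32,\qquad
\limsup_{n\to\infty}\frac{\log\big(c_\theta^{-n}\p(Z_n=1)\big)}{\log n}\ge-\frac12 .
\]
\end{enumerate}
\end{proposition}

Condition \eqref{H} implies $\e[m^{-\theta}\log^2m]<\infty$. We do not treat the case of infinite variance, which \cite{Bo} includes for fractional linear laws with $\theta=1$.

In the proofs, $c$ and $C$ are positive constants which may change from line to line.

\section{Harmonic moments of $W$}\label{s3}

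We first give some estimates for a single generating function $f$ with mean $m\in(0,\infty)$. For $i,j\ge1$ let $P_f(i,j)$ be the coefficient of $t^j$ in $f(t)^i$. Then $P_{g\circ f}=P_gP_f$, and $P=\e P_f$ is the transition kernel of $(Z_n)$ on the positive integers. Put
\[
\chi(u)=\frac{1-f(1-u)}{mu}\quad(0<u\le1),\qquad V_r(j)=\int_0^1j(1-u)^{j-1}u^r\,du\quad (r>0).
\]
Thus $V_r(j)\sim\Gamma(1+r)j^{-r}$. By convexity, $\chi$ is non-increasing, with $\chi(0+)=1$ and $\chi(1)=1/(m\zeta)$. Since $m(1-\chi(u))=\e_\xi\sum_{0\le i<Z_1}(1-(1-u)^i)$, we have
\begin{equation}\label{chi}
1-\chi(u)\le\e_\xi\big[W_1\min(1,uZ_1)\big].
\end{equation}

\begin{lemma}\label{weights}
For $r>0$ we have $P_fV_r\le\zeta^rV_r$ and $\lim_{j\to\infty}P_fV_r(j)/V_r(j)=m^{-r}$. Moreover, with $C$ depending only on $r$,
\begin{equation}\label{second}
m^r\frac{P_fV_r(j)}{V_r(j)}\le1+C(m\zeta)^r\,\e_\xi\big[W_1\min(1,\zeta Z_1/j)\big].
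\end{equation}
\end{lemma}

\begin{proof}
For $u\le1-p_0$ define $u^*$ by $1-f(1-u^*)=u$. A change of variable gives
\[
P_fV_r(j)=\int_0^1(f^j)'(s)(1-s)^r\,ds=\int_0^{1-p_0}j(1-u)^{j-1}(u^*)^r\,du .
\]
The ratio $u^*/u=1/(m\chi(u^*))$ is at most $\zeta$, and tends to $1/m$ as $u\to0$. This proves the first two claims. Next,
\[
(mu^*/u)^r\le1+\max(1,r)\,(m\zeta)^r\,(1-\chi(u^*)).
\]
Now \eqref{second} follows from \eqref{chi}, from $u^*\le\zeta u$ and from $V_{r+1}(j)\le CV_r(j)/j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harm}]
Put $\kappa_a=\e_k[\Pi_{\tau_k}^a;\tau_k<\infty]$. In part a), the sequence $(\eta_j)$ is non-negative and non-increasing by Jensen's inequality, because sample means form a reverse martingale under the quenched law.

\emph{Necessity.} Suppose that the harmonic moment is finite, and call it $w$. In both parts $\p_k(W>0)>0$. By the strong Markov property,
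\[
w=\kappa_aw+\e_k[W^{-a};W>0,\tau_k=\infty].
\]
On $\{W>0\}$ we have $Z_n\to\infty$, so there is a last visit to $k$. Hence the last term is positive, and $\kappa_a<1$.

In part a), Jensen's inequality also gives $\e_kW_n^{-a}\le w$, while
\[
\e_kW_{n+1}^{-a}-\e_kW_n^{-a}=\e_k[W_n^{-a}\eta_{Z_n}].
\]
For large $n$, the event $\{W_n\le4k,\ \Pi_n\le e^{2\mu n}\}$ has probability at least $1/2$. Therefore $\eta_k<\infty$ and $\sum_n\eta_{\lceil4ke^{2\mu n}\rceil}<\infty$. By monotonicity, $\sum_{j\ge k}\eta_j/j<\infty$.

\emph{Sufficiency.} Consider the kernel $K=\e[m^aP_f]$ on $\C$, or on $\{j\ge k\}$ if $p_0=0$ a.s. We claim that there are $t>0$, positive functions $V(j)\asymp j^{-a}$ and $\psi(j)\asymp j^{-t}$, and a non-increasing sequence $\eta_j\ge0$ with $\sum_j\eta_j/j<\infty$, such that
\begin{equation}\label{two}
KV(j)\le(1+\eta_j)V(j),\qquad\limsup_{j\to\infty}\frac{K(V\psi)(j)}{V(j)\psi(j)}<1 .
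\end{equation}
In part a), take $V(j)=j^{-a}$ and $\psi(j)=1/j$. The ratio in \eqref{two} equals
\[1+\eta_j-\e_j\big[(W_1/j)^{-a}(1-j/Z_1)\big].\]
Its upper limit is at most $c_1<1$, by Fatou's lemma and the law of large numbers. In part b), choose $t\in(0,\varepsilon]$ with $c_t<1$, and take $V=V_a$ and $\psi=V_{a+t}/V_a$. Lemma \ref{weights} and dominated convergence give the claim with $\eta_j=C\e[(m\zeta)^aW_1\min(1,\zeta Z_1/j)]$.

The ratio $K(V\psi^s)(j)/(V\psi^s)(j)$ is convex in $s$. So there are $c>0$ and $j_0$ such that
\[
K(V\psi^s)(j)\le(1+\eta_j-cs)\,V(j)\psi(j)^s,\qquad s\in[0,1],\ j\ge j_0 .
\]
Put $w_i=\eta_i-\eta_{i+1}$ and $s_i=1/\log(ei)$. Summation by parts gives $\sum_iw_i/s_i<\infty$. There is $c'>0$ such that $\psi(j)^{s_i}\ge c'$ whenever $j\le i$. Define
\[
g=\frac2{cc'}\sum_i\frac{w_i}{s_i}\,\psi^{s_i},\qquad\Psi=V(1+g).
\]
The function $g$ is bounded and tends to $0$. For all large $j$,
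\[
K\Psi(j)\le\Psi(j)+V(j)\big(\eta_j(1+g(j))-2\eta_j\big)\le\Psi(j).
\]
Thus $K\Psi\le\Psi+C1_J$ for a finite set $J$, and $K^n\Psi\le\Psi+C\sum_lK^l1_J$ for all $n$.

The last series converges because $\kappa_a<1$. Indeed, on $\C$ the kernel is irreducible and $\sum_lK^l(k,k)=1/(1-\kappa_a)$. If $p_0=0$, it is triangular with diagonal entries $\e[p_1^jm^a]\le\kappa_a$. Hence $\e_k[W_n^{-a};Z_n>0]\le CK^n\Psi(k)$ is bounded in $n$, and Fatou's lemma ends the proof.
\end{proof}

\begin{remark}\label{counter}
For $l\ge2$ let $N_l=\lceil\exp(2^l/(l\log^2l))\rceil$. With probability $2^{1-l}$, let the offspring law be that of $2+N_lY$, where $Y$ is Poisson with mean $l/N_l$. Then $p_0=p_1=0$, and $m=l+2$ has moments of all orders. By Jensen's inequality,
\[\e[W_1\log Z_1]\le\sum_l2^{1-l}\log(l+2+N_l)<\infty.\]
In environment $l$, if $j\le N_l/l$, then $j$ individuals have exactly $2j$ children with probability at least $1/e$. Each environment contributes a non-negative amount to $\eta_j$. Hence, for $l_0$ large,
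\[\sum_{j\ge k}\eta_j/j\ge c\sum_{l\ge l_0}2^{-l}l^a\log N_l=\infty.\]
So $\e_kW^{-a}=\infty$ for all $a>0$, although $\e[p_1^km^a]=0$.
\end{remark}

\section{Small value probability in the strong regime}\label{s4}

From now on $\p(p_0>0)>0$, and all kernels are restricted to $\C$. We write $\|\cdot\|_r$ for the norm $\sup|\phi|/V_r$ and for the associated operator norm. For a kernel $K$, let $K^\circ$ be $K$ with its column $z$ replaced by zero. The next lemma is a standard Lyapunov argument.

\begin{lemma}\label{taboo}
Let $K$ be a non-negative kernel such that
\begin{equation}\label{drift}
\|K\|_r<\infty,\qquad\limsup_{j\to\infty}KV_r(j)/V_r(j)<1 .
\end{equation}
\begin{enumerate}
\item[(i)] If $\sum_nK^n(i,j)<\infty$ for all $i,j$, then $\|K^n\|_r$ decays exponentially.
\item[(ii)] If $K$ is irreducible and $\sum_{n\ge0}((K^\circ)^nK)(z,z)<\infty$, then $\|(K^\circ)^n\|_r$ decays exponentially.
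\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $V=V_r$. We have $KV\le\delta V+C1_J$ with $\delta<1$ and $J$ finite. Let $g_n=\sum_{l\le n}K^l1_J$. There is $C_1$ such that $g_n\le C_1V$ on $J$ for all $n$. Outside $J$ we have $g_n=Kg_{n-1}$, so $g_n\le C_1V$ everywhere by induction.

Apply $K^l$ to the inequality $(1-\delta)V\le V-KV+C1_J$ and sum over $l$. We find that $\bar V=\sum_lK^lV$ satisfies $V\le\bar V\le C_2V$. Then $K\bar V=\bar V-V\le(1-1/C_2)\bar V$, which proves (i).

(ii) Given $i,j$, irreducibility provides $l,l'$ with $(K^\circ)^l(z,i)>0$ and $((K^\circ)^{l'}K)(j,z)>0$. Hence $\sum_n(K^\circ)^n(i,j)<\infty$, and (i) applies to $K^\circ$.
\end{proof}

We shall also use an elementary fact. Let $(\varphi_n)_{n\ge1}$ be non-negative, and let $u=\sum_{\ell\ge0}\varphi^{*\ell}$ be its renewal sequence. Then
\begin{equation}\label{ren}
\sum_n\varphi_n\le1\ \Longrightarrow\ \sup_nu_n\le1,\qquad\quad
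\sum_n\varphi_n>1\ \Longrightarrow\ \limsup_nu_n^{1/n}>1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{strong}]
By Lemma \ref{weights} and dominated convergence, $K=P/\gamma$ satisfies \eqref{drift}. The sequence $u_n=K^n(z,z)$ is the renewal sequence of $\varphi_n=((K^\circ)^{n-1}K)(z,z)$. By \eqref{gamma} and \eqref{ren}, $\sum\varphi_n\le1$. Lemma \ref{taboo} then shows that $\|(K^\circ)^n\|_r$ and $\varphi_n$ decay exponentially.

If $\sum\varphi_n<1$, then $u_n$ would decay exponentially, contrary to \eqref{gamma}. So $\sum\varphi_n=1$. The function $1-\sum\varphi_ns^n$ is analytic beyond the closed unit disc. As $\varphi_1>0$, its only zero in that disc is a simple zero at $1$. Hence $u_n\to1/\sum n\varphi_n$ exponentially fast. Since the state $z$ is transient, this forces $\gamma<1$.

Decomposing at the first and last visits to $z$ gives
\[
K^n\phi(k)=(K^\circ)^n\phi(k)+(x*u*y)_n,
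\]
where $x_0=0$, $x_n=((K^\circ)^{n-1}K)(k,z)$ for $n\ge1$, and $y_n=(K^\circ)^n\phi(z)$. The expansion follows, with $h_k=\sum x_n/\sum n\varphi_n$ and $q_j=\sum_n(K^\circ)^n(z,j)$.

Now let $m\ge1$ a.s.\ and let $\zeta$ have all moments. Since $c_r\downarrow\pi:=\p(m=1)<1$ as $r\to\infty$, it suffices to prove that $\gamma>\pi$. If $p_0=0$ a.s.\ on $\{m=1\}$, then $p_1=1$ there, and $\gamma\ge P(z,z)>\pi$.

Otherwise, let primes refer to the environment law conditioned on $m=1$, so that $\e'p_0>0$. Under $\p'$ the process is a martingale which dies out a.s. By the maximal inequality and Jensen's inequality,
\[\p'_j(\tau_j=\infty)\ge\e_j'(1-Z_1/j)^+\ge\e'p_0/j.\]
So, from any starting point, the probability that the last positive value exceeds $J$ is at most $\sum_{j>J}j\,\e'p_0^j/\e'p_0$. Since $\e'\zeta^2<\infty$, this is at most $1/2$ for some $J$. Thus the process visits $[1,J]$ with $\p'_k$-probability at least $1/2$, for every $k\in\C$.

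Put $g(z)=1$ and $g(k)=\e_k[\gamma^{-\tau_z};\tau_z<\infty]$ for $k\ne z$. By \eqref{gamma} and \eqref{ren} we have $Pg\le\gamma g$. By irreducibility, $0<g<\infty$. If $\gamma\le\pi$, then $P'g\le g$, and optional stopping gives $g\ge\frac12\min_{j\le J}g(j)=:c>0$. Then $c\,\p_z(Z_n>0)\le P^ng(z)\le\pi^n$. This is impossible, because the process survives with positive probability.
\end{proof}

By \eqref{ren}, applied to $u_n=c_\theta^{-n}P^n(z,z)$, we have $\kappa>1$ if and only if $\gamma>c_\theta$. So Theorem \ref{strong} with $r=\theta$ proves part a) of Theorem \ref{main}.

\section{Small value probability in the intermediate and weak regimes}\label{s5}

In this section we assume \eqref{H} and put
\[
R=1/c_\theta>1,\qquad e_0(x)=e^{\theta x},\qquad e_1(x)=(1+x)e^{\theta x}.
\]
Let $\tilde\p$ be the law under which the $\xi_n$ are i.i.d.\ with density $Rm_n^{-\theta}$ with respect to their original law. Thus $R^n\e[\,\cdot\,]=\tilde\e[e^{\theta S_n}\,\cdot\,]$ for functions of the first $n$ generations. Under $\tilde\p$ the walk $Y_n=-S_n$ is centred and non-degenerate. Its variance is finite, because $1/m\le\zeta$.

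We start with classical facts on this walk (compare \cite[Section 2]{ABKV}). We include a proof in order to cover the lattice case. For two sequences of measures, let $\approx$ mean that their difference tends to $0$ on each compactly supported function of bounded variation. The local limit theorems of Gnedenko and Stone \cite{Fe,St} state that $\sqrt n\,\tilde\p(Y_n\in\cdot)\approx\nu_n$. Here $\nu_n$ is a fixed positive multiple of Lebesgue measure or, in the lattice case, of counting measure on $\lambda(\mathbb Z-n\alpha)$. For $x>0$ and integers $i\ge0$, put
\[
\pi_n(x,i)=\tilde\p\big(x+Y_l>0\text{ for }l\le n,\ \ x+Y_n\in(i,i+1]\big).
\]

\begin{lemma}\label{walk}
We have
\begin{equation}\label{W}
\begin{gathered}
\pi_n(x,i)\le C\frac{(1+x)(1+i)}{(1+n)^{3/2}},\qquad
\sum_n\pi_n(x,i)\le C(1+x\wedge i),\\
\sum_i(1+i)\pi_n(x,i)\le C(1+x).
\end{gathered}
\end{equation}
There is $x_0>0$ such that, for large $n$,
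\begin{equation}\label{Wlow}
R^n\,\p\big(\min\nolimits_{l\le n}Y_l\ge0,\ Y_n\le x_0\big)\ge cn^{-3/2}.
\end{equation}
Finally, there are non-decreasing functions $u^\pm$, vanishing on $(-\infty,0]$ and of at most linear growth, such that for $x>0$ and non-decreasing $g:\mathbb R\to[0,1]$,
\begin{equation}\label{Wlim}
n^{3/2}R^n\,\e\big[g(Y_n);\min_{l\le n}Y_l>-x\big]=u^-(x)\int g(w)e^{-\theta w}u^+(x+w)\,\nu_n(dw)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $I^+=(0,\infty)$ and $I^-=(-\infty,0]$. Define
\[\beta_n^\pm=\tilde\p(Y_n\in\cdot\,;\,Y_1,\dots,Y_n\in I^\pm),\qquad \rho_n^\pm=\tilde\p(Y_n\in\cdot\cap I^\pm).\]
The measures $\beta^\pm=\sum_{n\ge0}\beta_n^\pm$ are the ladder height renewal measures, so they give bounded mass to unit intervals. Put $u^+(x)=\beta^+[0,x)$ and $u^-(x)=\beta^-(-x,0]$. Splitting the path at its last minimum gives
\begin{equation}\label{split}
\tilde\p\big(Y_n\in\cdot\,;\min_{l\le n}Y_l>-x\big)=\sum_{l=0}^n(1_{(-x,0]}\beta_l^-)*\beta_{n-l}^+ .
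\end{equation}

For the first bound in \eqref{W}, cut the path into three parts of comparable length. Apply the classical bound $\tilde\p(\min_{l\le n}(\pm Y_l)\ge-x)\le C(1+x)n^{-1/2}$ to the first part and to the reversed last part. Apply $\sup_y\tilde\p(Y_n\in[y,y+1])\le Cn^{-1/2}$ to the middle part. The second bound follows by summing \eqref{split} over $n$. The third holds because $u^-(x)\asymp1+x$ is harmonic for the walk killed on entering $I^-$.

The Spitzer--Baxter identity \cite[Chapter XVIII]{Fe}, differentiated in the time variable, reads
\[n\beta_n^\pm=\sum_{0\le l<n}\beta_l^\pm*\rho_{n-l}^\pm.\]
The term $l=0$ gives \eqref{Wlow}. On compact sets $\beta_l^\pm=O(l^{-3/2})$ and $\rho_l^\pm=O(l^{-1/2})$, so the terms $l>N$ contribute $O((Nn)^{-1/2})$. Hence
\[
n^{3/2}\beta_n^+\approx\beta^+[0,w)\,\nu_n(dw),\qquad n^{3/2}\beta_n^-\approx\beta^-[w,0]\,\nu_n(dw).
\]
In \eqref{split}, the terms $N<l<n-N$ contribute $O(N^{-1/2}n^{-3/2})$ on compact sets. So $n^{3/2}$ times \eqref{split} is $\approx$ the measure whose density with respect to $\nu_n(dw)$ is
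\[
\beta^-\otimes\beta^+\{(s,t):s>-x,\ s+t<w\}+\beta^-\otimes\beta^+\{(s,t):t<x+w,\ s+t\ge w\}.
\]
The two sets partition $\{s>-x,\ t<x+w\}$, so this density is $u^-(x)u^+(x+w)$. The first bound in \eqref{W} allows us to truncate $g(w)e^{-\theta w}$, and \eqref{Wlim} follows.
\end{proof}

Next we view the iteration of generating functions as a perturbation of this walk. Put
\[
\Delta(x)=-\log\chi(e^{-x^+}),\qquad\hat f(x)=x-\log m+\Delta(x),\qquad x\in\mathbb R.
\]
Then $f(1-e^{-x})=1-e^{-\hat f(x)}$ for $x\ge0$. The function $\Delta$ is non-negative and decreases to $0$. The map $\hat f$ is non-decreasing and $1$-Lipschitz, and $\hat f(x)\le x+\log\zeta$. Let $F_n=f_n\circ\dots\circ f_1$, so that $\e P_{F_n}=P^n$. Consider the Markov chain
\[
H_n=\hat f_n(H_{n-1})=H_0+Y_n+D_n,\qquad D_n=\sum_{l=1}^n\Delta_l(H_{l-1}),
\]
where $\Delta_l$ is associated with $f_l$. If $H_0\ge0$, then $F_n(1-e^{-H_0})=1-e^{-H_n}$.

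Fix a level $d\ge1$. Write $\p^x$ and $\e^x$ when $H_0=d+x$, and set
\[
\EE_n=\{H_l>d,\ 0\le l\le n\},\qquad L^ng(x)=R^n\,\e^x[g(H_n-d);\EE_n].
\]
If $g$ is non-negative and non-decreasing, so is $L^ng$. We measure the size of the perturbation by
\[
v_i=\e\big[\zeta^\theta(1+i+\log\zeta)\,(1\wedge\Delta(d+i-1))\big],\qquad v=\sum_{i\ge0}v_i .
\]
By \eqref{chi}, $1\wedge\Delta(x)\le2\e_\xi[W_1\min(1,Z_1e^{-x})]$ for $x\ge0$. Moreover, on $\{Z_1\ge1\}$,
\[\sum_{i\ge0}(1+i+\log\zeta)\min(1,Z_1e^{-i})\le C\log^2(e\zeta Z_1).\]
So \eqref{H} and dominated convergence show that $v\to0$ as $d\to\infty$.

\begin{lemma}\label{key}
There are $v_*>0$ and $C$, depending only on the law of $m$, such that the following hold if $v\le v_*$. On $(0,\infty)$,
\begin{equation}\label{K1}
\sum_nL^n1\le Ce_0,\qquad L^ne_1\le Ce_1,\qquad L^n1\le C(1+n)^{-3/2}e_1 .
\end{equation}
Furthermore,
\begin{gather}
R^n\,\e^1[1\wedge D_n;\EE_n]\le Cvn^{-3/2},\label{K2}\\
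\lim_{N\to\infty}\limsup_{n\to\infty}\,n^{3/2}R^n\,\e^1[1\wedge(D_{n-N}-D_N);\EE_n]=0.\label{K3}
\end{gather}
\end{lemma}

\begin{proof}
Let $T$ be the first $l$ for which $D_l$ exceeds an independent uniform variable on $(0,1)$. Then
\[
\p(T\le l\,|\,\xi)=1\wedge D_l,\qquad\p(T=l\,|\,\xi)\le(1\wedge\Delta_l(H_{l-1}))\,1_{\{D_{l-1}<1\}}.
\]
As long as $D_l<1$, we have $x+Y_l\le H_l-d\le x+1+Y_l$ under $\p^x$. Suppose that $D_{l-1}<1$ and $x+1+Y_{l-1}\in(i,i+1]$. Then $H_{l-1}\ge d+i-1$ and $H_l-d\le i+1+\log\zeta_l$. We therefore put
\[
M_i(g)=e^{-\theta i}\,\e\big[(1\wedge\Delta(d+i-1))\,g(i+1+\log\zeta)\big],
\]
and note that $(1+i)M_i(e_0)+M_i(e_1)\le Cv_i$. For non-decreasing $g\ge0$ and $1\le l\le n$, the change of measure and the Markov property at time $l$ give
\begin{align}
R^n\e^x[g(H_n-d);\EE_n,T>n]&\le Ce^{\theta x}\sum_i\pi_n(x+1,i)\,e^{-\theta i}g(i+1),\label{D1}\\
R^n\e^x[g(H_n-d);\EE_n,T=l]&\le Ce^{\theta x}\sum_i\pi_{l-1}(x+1,i)\,M_i(L^{n-l}g).\label{D2}
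\end{align}

Let $a_n,a_n',a_n''$ be the best constants in the three inequalities \eqref{K1} when only the powers $L^0,\dots,L^n$ are used. They are at most $1$ for $n=0$. Take $g=1$ in \eqref{D1} and \eqref{D2}, sum over the time indices, and use $\sum_l\pi_l(x+1,i)\le C(1+i)$. This gives
\[a_n\le C+Cva_{n-1}.\]
Take $g=e_1$, and use $\sum_l\pi_l(x+1,i)\le C(1+x)$ and the third bound in \eqref{W}. This gives
\[a_n'\le C+Cva_{n-1}'.\]
Finally take $g=1$ and sum \eqref{D2} over $l\le n-N$. Use the second bound in \eqref{W} for $l\le n/2$, and the first for $l>n/2$. We get
\begin{multline}\label{D3}
(1+n)^{3/2}R^n\,\e^x[1\wedge D_{n-N};\EE_n]\\
\le Ca_{n-1}''\,e_0(x)\sum_i(1+x\wedge i)v_i+Ce_1(x)\sum_i(1+i)M_i\Big(\sum_{N\le j<n}L^j1\Big).
\end{multline}
For $N=0$ the right side is at most $Cv(a''_{n-1}+a_{n-1})e_1(x)$. With \eqref{D1} this gives
\[a_n''\le C+Cv(a_{n-1}''+a_{n-1}).\]
If $Cv\le1/2$, the three sequences are bounded. This proves \eqref{K1} and \eqref{K2}.

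For \eqref{K3}, we apply dominated convergence to the two sums over $i$ in \eqref{D3}. The first is $o(x)$ as $x\to\infty$. The second tends to $0$ as $N\to\infty$, uniformly in $n$. So for each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all large $N$, the right side of \eqref{D3} is at most $\varepsilon e_1(x)+C_\varepsilon$. By the Markov property at time $N$, the upper limit over $n$ in \eqref{K3} is then at most
\[\varepsilon L^Ne_1(1)+C_\varepsilon L^N1(1)\le C\varepsilon+CC_\varepsilon N^{-3/2}.\]
Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

We can now cut the environment into blocks. Start the chain from $H_0=d+1$, let $U$ be an independent uniform variable on $(0,1)$, and define
\begin{gather*}
\sigma=\inf\{n\ge1:H_n\le d+U\},\\
A_n=R^n\e[P_{F_n};\sigma=n],\qquad B_n=R^n\e[P_{F_n};\sigma>n],\qquad A=\sum_{n\ge1}A_n.
\end{gather*}
Decomposing according to $\sigma$ gives $R^nP^n=B_n+\sum_{l=1}^nR^{n-l}P^{n-l}A_l$. With $*$ denoting the convolution of sequences of kernels, it follows that
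\begin{equation}\label{block}
R^nP^n=\sum_{\ell\ge0}(B*A^{*\ell})_n .
\end{equation}

Let $\A$ be the space of sequences of the form $\psi(n\alpha)+o(1)$, with $\psi$ continuous and $1$-periodic. For $\alpha=0$ these are the convergent sequences. The space $\A$ is shift invariant, and its elements have Ces\`aro limits. It is closed in $\ell^\infty$, because $\limsup_n|\psi(n\alpha)|$ is the maximum of $|\psi|$ on the closure of $\alpha\mathbb Z+\mathbb Z$.

\begin{lemma}\label{blocks}
For $d$ large enough and every $r>\theta$, the following hold.
\begin{enumerate}
\item[(i)] $\|A_n\|_r$ and $\sup_kB_n1(k)$ are $O(n^{-3/2})$, and $A$ satisfies \eqref{drift}.
\item[(ii)] For each $j\in\C$ and all large $n$, we have $\sum_\ell A_n^{*\ell}(i,j)>0$ for all $i\in\C$.
\item[(iii)] There are $J$ and $l_0$ such that $\sum_{n<l\le n+l_0}\sum_{j\le J}A_l(z,j)\ge cn^{-3/2}$ for large $n$.
\item[(iv)] If $\phi(j)\to0$ and $k\in\C$, then $(n^{3/2}A_n\phi(k))$ and $(n^{3/2}B_n\phi(k))$ belong to $\A$.
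\end{enumerate}
\end{lemma}

\begin{proof}
Take $d$ so large that $v\le v_*$, that the constant $Cv$ in \eqref{K2} is at most half the constant $c$ in \eqref{Wlow}, and that $\p(\log m>\Delta(d))>0$.

(i) By \eqref{K1}, $R^n\p(\sigma>n)\le L^n1(1)\le Cn^{-3/2}$. In particular $\sigma<\infty$ a.s. Since $H_\sigma<H_0$, we have
\begin{equation}\label{end}
1-F_\sigma(0)\ge e^{-d-1},\qquad S_\sigma>0 .
\end{equation}
Lemma \ref{weights}, applied to $F_\sigma$, gives $\|A_n\|_r\le e^{r(d+1)}R^n\p(\sigma=n)$. By dominated convergence it also gives
\[
\lim_{j\to\infty}AV_r(j)/V_r(j)=\e[R^\sigma e^{-rS_\sigma}]=\tilde\e[e^{(\theta-r)S_\sigma};\sigma<\infty]<1 .
\]

(ii) Repeat the definition of $\sigma$, with fresh uniform variables, to cut $\xi$ into successive blocks. Then $\sum_\ell A_n^{*\ell}=R^n\e[P_{F_n};\text{a block ends at }n]$. Choose $l$ with $P^{l-1}(z,j)>0$. With positive probability, $P_{F_{l-1}}(z,j)>0$ and $p_0(\xi_l)p_z(\xi_l)>0$. On this event $P_{F_n}(i,j)>0$ for all $i$ and all $n\ge l$, and some block ends after time $l$. So the claim holds for one value of $n$. It passes from $n$ to $n+1$ because $\p(\sigma=1)>0$.

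(iii) By \eqref{Wlow} and \eqref{K2}, the event $\{\min_{l\le n}Y_l\ge0,\ Y_n\le x_0,\ D_n\le1\}$ has probability at least $cR^{-n}n^{-3/2}$. On it, $\sigma>n$, $\Pi_n\le1$ and $H_n\le d+2+x_0$. Choose $\varepsilon>0$ such that
\[\Delta(d)+\varepsilon\le\log m\le1/\varepsilon\]
has positive probability, and let $l_0=\lceil(2+x_0)/\varepsilon\rceil$. If the next $l_0$ environments satisfy this condition, then $n<\sigma\le n+l_0$ and $\Pi_\sigma\le e^{l_0/\varepsilon}$. In that case \eqref{end} and Markov's inequality give
\[\sum_{j\le J}P_{F_\sigma}(z,j)\ge e^{-d-1}-ze^{l_0/\varepsilon}/J,\]
which is positive for large $J$.

(iv) Since $A_n=RPB_{n-1}-B_n$ and $n^{3/2}B_n1$ is uniformly bounded, it suffices to treat $B_n$. The functions $j\mapsto s^j$, for $s\in[1-e^{-d-1},1)$, span a dense subspace of the functions on $\{0,1,\dots\}$ which vanish at infinity. So it suffices to prove that, for such $s$, the sequence
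\[
I_n=n^{3/2}R^n\,\e[F_n(s)^k;\sigma>n]=n^{3/2}R^n\,\e\big[\Phi(H_n');\ \min\nolimits_{l\le n}H_l>d+U\big]
\]
belongs to $\A$. Here $H'$ is the chain started from $-\log(1-s)\ge H_0$, and $\Phi(y)=(1-e^{-y^+})^k$. The function $\Phi$ is non-decreasing and $1$-Lipschitz, with values in $[0,1]$.

Let $I_n^N$ be the same expression when $\Delta_l$ is replaced by $0$, in both chains, for $N<l\le n-N$. The maps $\hat f_l$ are non-decreasing and $1$-Lipschitz, and $\Delta_l(H'_{l-1})\le\Delta_l(H_{l-1})$. Hence this change lowers each chain by at most $D_{n-N}-D_N$. Integrating over $U$, we obtain
\[
|I_n-I_n^N|\le2n^{3/2}R^n\,\e^1[1\wedge(D_{n-N}-D_N);\EE_n].
\]
By \eqref{K3}, it remains to show that $(I_n^N)_n\in\A$ for fixed $N$.

Let $\omega$ consist of $U$, the first $N$ environments and the last $N$ environments. Its law does not depend on $n$. Put $y=H_N-d-U$ and $w=Y_{n-N}-Y_N$. Given $\omega$, the integrand in $I_n^N$ is $g_\omega(w)$ times the indicator that $Y_l-Y_N>-y$ for $N\le l\le n-N$. Here $g_\omega(w)$ is the product of the factor $\Phi$ and of the indicator of the constraints at the first and last $N$ times. It is non-decreasing in $w$, with values in $[0,1]$.

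Apply \eqref{Wlim} for each $\omega$ with $y>0$. By \eqref{W} the terms are dominated by $Ce_1(y)$. This is integrable by \eqref{H}, since $y\le1+\sum_{l\le N}\log\zeta_l$. Hence
\[
I_n^N=R^{2N}\,\e\int\Gamma_\omega(w)\,\nu_{n-2N}(dw)+o(1),\qquad\Gamma_\omega(w)=u^-(y)\,u^+(y+w)\,e^{-\theta w}g_\omega(w).
\]
In the non-lattice case the main term is constant. In the lattice case it is $\psi((n-2N)\alpha)$, where $\psi(t)$ is a multiple of $\e\sum_{l\in\mathbb Z}\Gamma_\omega(\lambda(l-t))$. Since $U$ has no atoms, $\Gamma_\omega$ is a.s.\ continuous at any given point. By dominated convergence $\psi$ is continuous.
\end{proof}

Fix such a $d$, and fix $r>\theta$. Call a sequence $(K_n)_{n\ge0}$ of non-negative kernels \emph{regular} if $\|K_n\|_r\le C(1+n)^{-3/2}$ and $(n^{3/2}K_n\phi(k))\in\A$ for all $k$ and all $\phi$ with $\|\phi\|_r<\infty$. Scalar sequences are included, as kernels on one point.

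\begin{lemma}\label{conv}
The convolution of two regular sequences is regular. If $(K_n)$ is regular and $\sum_nK_n$ has spectral radius less than $1$, then $\sum_{\ell\ge0}K^{*\ell}$ is regular.
\end{lemma}

\begin{proof}
The norm bound for a convolution is clear. For $n>2N$,
\[
(K*K')_n\phi(k)=\sum_{l\le N}\Big(K_{n-l}(K_l'\phi)(k)+\sum_iK_l(k,i)K'_{n-l}\phi(i)\Big)+O(N^{-1/2}n^{-3/2}).
\]
After multiplication by $n^{3/2}$, the series in $i$ converges uniformly in $n$. Since $\A$ is closed, the first claim follows.

Let $\delta<1$ exceed the spectral radius, and put $\hat K(t)=\sum_nK_ne^{\mathrm int}$. By positivity $\|\hat K(t)^\ell\|_r\le\|\hat K(0)^\ell\|_r$, so $I-\hat K(t)/\delta$ is invertible for all real $t$. The theorem of Bochner and Phillips \cite{BP} states that if an absolutely convergent Fourier series with values in a Banach algebra is everywhere invertible, then its inverse has an absolutely convergent Fourier series. Here the coefficients of the inverse are $\sum_\ell\delta^{-\ell}K_n^{*\ell}$. By positivity again, $\sum_n\|K_n^{*\ell}\|_r\le C\delta^\ell$.

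In each term $K_{n_1}\cdots K_{n_\ell}$ of $K_n^{*\ell}$, some index is at least $n/\ell$. Hence $\|K_n^{*\ell}\|_r\le C\ell^{5/2}\delta^\ell n^{-3/2}$. This is summable in $\ell$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of parts b) and c) of Theorem \ref{main}]
Let $\kappa\le1$. Put $G=\sum_{\ell\ge0}(A^\circ)^{*\ell}$ and $\varphi_n=(G*A)_n(z,z)$. The renewal sequence of $\varphi$ is $u_n=\sum_\ell A_n^{*\ell}(z,z)$. Since $B_0=I$, \eqref{block} and \eqref{ren} give $u_n\le R^nP^n(z,z)\le1$. So $\sum\varphi_n\le1$, by \eqref{ren} again.

By Lemma \ref{blocks}(i),(ii) and Lemma \ref{taboo}(ii), the spectral radius of $A^\circ$ is less than $1$. By Lemma \ref{blocks}(i),(iv), the sequences $(A_n)$ and $(A_n^\circ)$ are regular. So is $(B_n)$ once all its rows except row $k$ are replaced by zero. Hence $G$ is regular, by Lemma \ref{conv}. In \eqref{block}, decompose according to the first and the last factor $A$ which ends at $z$. For $\phi\ge0$ with $\|\phi\|_r<\infty$, this gives
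\begin{equation}\label{final}
R^nP^n\phi(k)=(B*G)_n\phi(k)+(x*u*y)_n,
\end{equation}
where $x_n=(B*G*A)_n(k,z)$ and $y_n=G_n\phi(z)$. The sequences $(B*G)_n\phi(k)$, $x$, $y$ and $\varphi$ are regular.

\emph{Case 1: $\sum\varphi_n<1$.} By Lemma \ref{conv}, $u$ is regular, and hence so is \eqref{final}. Since $R^lP^l\ge A_l$, and $P(i,z)>0$ for all $i$, Lemma \ref{blocks}(iii) gives $R^nP^{n+l_0+1}(z,z)\ge cn^{-3/2}$. By irreducibility, $\liminf_n n^{3/2}R^nP^n(k,j)>0$. Taking $\phi=1_{\{j\}}$ gives the equivalent in c), with $\gamma=1/R$.

\emph{Case 2: $\sum\varphi_n=1$.} The sequence $n^{3/2}\varphi_n$ has a Ces\`aro limit. By summation by parts, $\sqrt n\sum_{l>n}\varphi_l$ tends to a finite limit $c_*$. By the irreducibility of $A$ and Lemma \ref{blocks}(iii),
\[
\sum_{l>n}\varphi_l\ge c\sum_{l>n}\sum_{j\le J}A_l(z,j)\ge cn^{-1/2},
\]
so $c_*>0$. The law $\varphi$ is aperiodic by Lemma \ref{blocks}(ii). We now use Doney's strong renewal theorem (\cite[Theorem B]{Do}, see also \cite{CD}). It states that an aperiodic law with tail equivalent to $c_*n^{-1/2}$ and with $\varphi_n=O(n^{-3/2})$ satisfies $u_n\sim1/(\pi c_*\sqrt n)$. Since $(x*y)_n=O(n^{-3/2})$, \eqref{final} gives
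\[
\sqrt n\,R^nP^n\phi(k)\longrightarrow\frac1{\pi c_*}\sum_lx_l\,\sum_lG_l\phi(z).
\]
This is the equivalent in b), with $\gamma=1/R$, $h_k=\sum_lx_l/(\pi c_*)$ and $q_j=\sum_lG_l(z,j)$. Both constants are positive by irreducibility.

The series $\sum_nR^nP^n(z,z)=\sum_\ell\kappa^\ell$ converges in Case 1 and diverges in Case 2. So these cases are exactly $\kappa<1$ and $\kappa=1$.
\end{proof}

\begin{proof}[Proof of part d) of Theorem \ref{main}]
In all three regimes we have shown that $P^nV_{r'}(k)=O(b_n)$ for every $r'>\theta$. Taking $r'\in(\theta,r)$ controls the tails in $j$. Hence
\[P^n\phi(k)/b_n\to\sum_jq_{k,j}\phi(j)\qquad\text{whenever }\phi(j)=O(j^{-r}),\]
with an absolutely convergent sum. In particular, $g_n(s):=\e[F_n(s)^k-F_n(0)^k]$ satisfies $g_n(s)/b_n\to Q_k(s)<\infty$ for $s\in[0,1)$. By the Markov property,
\begin{equation}\label{rec}
g_{n+1}(t)=\e\big[g_n(f(t))-g_n(f(0))\big].
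\end{equation}

To pass to the limit we need a dominating function. Start the chain $H$ from $x=-\log(1-s)$, and decompose at the first time $l\ge0$ with $H_l\le d$. By \eqref{K1} and the monotonicity of $g_{n-l}$,
\[
g_n(s)\le Ce_1(x)\Big(\frac{R^{-n}}{(1+n)^{3/2}}+\sum_{l=0}^n\frac{R^{-l}}{(1+l)^{3/2}}\,g_{n-l}(1-e^{-d})\Big)\le Ce_1(x)\,b_n .
\]
For $s=f(t)$ we have $x\le\log\zeta-\log(1-t)$, so $e_1(x)$ is integrable. Dividing \eqref{rec} by $b_n$ and letting $n\to\infty$ gives \eqref{func}.

Comparing coefficients in \eqref{func}, we get $\sum_iq_{k,i}P(i,j)=\gamma q_{k,j}$. Therefore
\[\gamma^n\sum_jq_{k,j}\ge q_{k,z}\,\p_z(Z_n>0)\ge c\qquad\text{for all }n.\]
As $\gamma<1$, it follows that $Q_k(1)=\infty$. So the radius of convergence is $1$.
\end{proof}

\section{Examples and optimality of the moment condition}\label{s6}

In this section we prove Proposition \ref{ex}. In all the examples we can take $z=1$.

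For part a), put $u_n=1-F_n(0)$ and $y_n=m_nu_{n-1}$. Then $u_0=1$ and $u_n=1-e^{-y_n}\le y_n$. The chain rule gives
\[
\Pi_nF_n'(0)=u_n^2\,w_n,\qquad\text{where}\quad w_n=\prod_{l=1}^n\Big(\frac{y_l/2}{\sinh(y_l/2)}\Big)^2 .
\]
We have $w_{n-1}\ge(1+u_n^2/12)w_n$, so $\sum_{n\ge1}\Pi_nF_n'(0)\le12$ by telescoping. Since $\theta\le1$, we have $\Pi_n^\theta\le1+\Pi_n$. Hence
\[
\sum_{n\ge1}R^n\p(Z_n=1)=\sum_{n\ge1}\tilde\e[\Pi_n^\theta F_n'(0)]\le12+\sum_{n\ge1}\tilde\p(Z_n=1).
\]
The last series is finite, because the state $1$ is transient under $\tilde\p$. Thus $\kappa<1$.

For parts b) and c) we define an environment law $\LL_{N,\delta}$, for $N\ge1$ and $\delta\in(0,1]$. Draw $m$ from the given law. Then take as offspring law that of $X+NX'$, where $X$ and $X'$ are independent Poisson variables with means $\delta m$ and $(1-\delta)m/N$. Let $\mathcal M$ be the set of finite mixtures of these laws. It contains the Poisson environment. All its elements have the given law of $m$ and satisfy \eqref{H}. We call a law weak, intermediate or strong according to its regime.

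\begin{lemma}\label{open}
Let $\LL,\LL'\in\mathcal M$. The set of $t\in[0,1]$ for which $(1-t)\LL+t\LL'$ is strong is open in $[0,1]$. So is the set for which it is weak.
\end{lemma}

\begin{proof}
The quantity $\kappa$ is a sum of non-negative continuous functions of $t$. It is thus lower semicontinuous, which gives the first claim.

The $v_i$ are affine in $t$. So one level $d$ works for all $t$, and $\|A_n\|_r\le Cn^{-3/2}$ uniformly in $t$. Each $A_n$ is norm continuous in $t$ by \eqref{end} and Lemma \ref{weights}, and hence so is $A$. If $\kappa<1$, then $\sum\varphi_n<1$, and $A$ has spectral radius less than $1$ by Lemma \ref{taboo}(i). The converse follows from \eqref{block}. Since the spectral radius is upper semicontinuous, the second claim follows.
\end{proof}

\begin{lemma}\label{push}
There is $\delta_0\in(0,1)$ with the following property. Let $\LL\in\mathcal M$. For all large integers $x$ and all $\delta\in[e^{-x/8},\delta_0]$, the law $(1-t)\LL+t\LL_{N,\delta}$ is strong, where $N=\lceil e^{4x}\rceil$ and $t=(\delta/\delta_0)^\theta x^{-2}$.
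\end{lemma}

\begin{proof}
Let $n=x^2$ and $J=\{k:x\le\log k\le2x\}$. By Donsker's theorem there is $c>0$, depending only on the law of $m$, such that for large $x$ and all $k\in J$,
\[
\tilde\p\big(x/2\le\log k+S_l\le3x\text{ for }l\le n,\quad5x/4\le\log k+S_n\le7x/4\big)\ge c .
\]
Independently of $S$, exactly one of the first $n$ generations uses $\LL_{N,\delta}$ with probability $nt(1-t)^{n-1}\ge nt/e$.

Fix an environment with these two properties, and start from $k$ individuals. The probability that some $X'$ is non-zero in the special generation is at most $e^{3x}/N$. If these $X'$ are suppressed, the population has mean at least $e^{3x/8}$ at all times up to $n$, and mean $k\delta\Pi_n$ at time $n$. Its offspring laws then have a variance to mean ratio bounded by a constant $C_\LL$. So at time $n$ its variance is at most $C_\LL ne^{-3x/8}$ times its squared mean.

For large $x$, Chebyshev's inequality shows that $Z_n/(k\delta\Pi_n)\in[1/2,2]$ with quenched probability at least $1/2$. On this event $Z_n\in J$. Therefore
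\[
R^n\e_k[(Z_n/k)^{-\theta};Z_n\in J]=\tilde\e_k[(k\Pi_n/Z_n)^\theta;Z_n\in J]\ge\frac{c\,nt}{2e(2\delta)^\theta}=\frac c{2e(2\delta_0)^\theta}.
\]
Choose $\delta_0$ so that this is at least $2$. Then the restriction of $R^nP^n$ to the finite set $J$ has spectral radius at least $2$. Hence $R\gamma>1$.
\end{proof}

A segment from a weak law to a strong law contains an intermediate law, by Lemma \ref{open}. Together with part a) and Lemma \ref{push}, this proves part b).

For part c), let $\Xi$ be either $1+Z_1\Lambda(Z_1)$ or $\zeta^rW_1\log^2(e\zeta Z_1)$. In Lemma \ref{push} take $\delta=\delta_0$ in the first case and $\delta=e^{-x/8}$ in the second. Under $\LL_{N,\delta}$ we have $\zeta\le C/\delta$. By Jensen's inequality for the size-biased law,
\[
\e_\xi[W_1\log^2(e\zeta Z_1)]\le\log^2(e\zeta(m+N))\le Cx^2.
\]
In both cases it follows that $t(1+\e\,\Xi)\to0$ as $x\to\infty$, the expectation being taken under $\LL_{N,\delta}$.

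We construct weak laws $\LL_0,\LL_1,\dots$ in $\mathcal M$, starting from the Poisson environment, and integers $n_i,n_i'\ge i$. We require that under $\LL_l$, for all $1\le i\le l$,
\begin{equation}\label{hump}
R^{n_i}\p(Z_{n_i}=1)>n_i^{-1/2-1/i},\qquad R^{n_i'}\p(Z_{n_i'}=1)<(n_i')^{-3/2+1/i}.
\end{equation}
Given $\LL_{l-1}$, consider the laws $(1-s)\LL_{l-1}+s\LL_{N,\delta}$ for $0\le s\le t$. Choose $x$ so large that Lemma \ref{push} applies, that $t(1+\e\,\Xi)\le2^{-l}$, and that all these laws satisfy \eqref{hump} for $i<l$. By Lemma \ref{open} there is a first $s^*>0$ at which the law is not weak, and there it is intermediate.

By Theorem \ref{main} b), the first inequality in \eqref{hump} holds at $s^*$ for some $n_l\ge l$. By continuity it still holds at some $s<s^*$, and we let $\LL_l$ be the corresponding law. This law is weak, so Theorem \ref{main} c) provides $n_l'$.

The laws $\LL_l$ converge in total variation. The limit has the given law of $m$ and satisfies $\e\,\Xi<\infty$. In the first case it also satisfies $\zeta\le C/\delta_0$. Finally it satisfies \eqref{hump}, with non-strict inequalities, for every $i$. This proves part c). \qed

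\end{document}
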